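\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{stmaryrd,amsthm,mathtools,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vW}{\vc{W}}
\newcommand{\vb}{\vc{b}}
\newcommand{\vq}{\vc{q}}
\newcommand{\vN}{\vc{N}}
\newcommand{\va}{\vc{a}}
\newcommand{\cc}{\vc{c}}
\newcommand{\om}{{\boldsymbol\omega}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\llbracket #1\rrbracket}

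\title{Collision of a ball with a wall in a viscous gas at low Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic Navier-Stokes system with no-slip boundary conditions in the moving domain around a free rigid ball. In the incompressible model the ball never reaches a flat wall. We prove that it can do so at every positive Mach number $\ep$ if the adiabatic exponent lies in $(1,3/2)$, as it does for air. For a ball launched from a distance of order $\ep^N$, with any direction of approach and any spin, the solution stays smooth until the ball hits the wall with almost undiminished speed. Conversely, such an impact with bounded energy requires an initial distance $O(\ep^{2/3})$. The proof rests on estimates of the acoustic system in thin shrinking boxes, which are uniform although the local Mach number tends to zero at the moment of contact.
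\end{abstract}

\section{Introduction}\label{s:intro}

Since the work of Klainerman and Majda \cite{KM}, incompressible models have been understood as limits of compressible ones for vanishing Mach number. The existence theory of Lions \cite{Li} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} allows this limit to be taken for large data, see \cite{DGLM} and the monograph \cite{FN}. In domains moved by a prescribed smooth velocity field, the limit was performed by Feireisl et al. \cite{FKNNS} for barotropic fluids, and by Kreml, M\'acha, Ne\v casov\'a and Wr\'oblewska-Kami\'nska \cite{KMNW} for heat-conducting fluids under low stratification.

In these results the moving walls stay apart. When they come close, the incompressible model behaves in a paradoxical way. The drag on a ball at a distance $h$ from a wall is of order $|\dot h|/h$, see Cox and Brenner \cite{CB}, and this suggests that no collision can occur. Starovoitov \cite{St} showed that smooth bodies cannot meet with a nonzero normal velocity. The absence of any contact was proved by Hesla \cite{He} and Hillairet \cite{Hi} for a disk, and by Hillairet and Takahashi \cite{HT} for a ball above a plane. Collisions are recovered if the body is rough or if the fluid slips, see G\'erard-Varet and Hillairet \cite{GH} and G\'erard-Varet, Hillairet and Wang \cite{GHW}.

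One may ask whether the paradox is created by the low Mach number limit itself. Lubrication theory points in this direction. A gas film which is squeezed fast enough is compressed instead of being expelled, see Langlois \cite{La}, and the effect of compressibility on colliding spheres was studied at a formal level in \cite{KS,GCK}. Weak solutions for rigid bodies in a compressible fluid were constructed by Feireisl \cite{Fe}, without deciding whether collisions occur. Jin, Ne\v casov\'a, Oschmann and Roy \cite{JNOR} proved collision for rough bodies of class $C^{1,\alpha}$ with small $\alpha$, see also \cite{NO}. There the contact is due to roughness. To our knowledge the case of a ball has remained open.

The aim of this paper is to show that compressibility alone, however weak, removes the paradox. The ball and the container are smooth, the viscosities are constant, the fluid sticks to all boundaries, and no symmetry is assumed. We use several classical tools: the estimate of the density gradient of Matsumura and Nishida \cite{MN}, the effective velocity of Kanel' \cite{Ka} and of Bresch and Desjardins \cite{BD}, and conormal derivatives as in Masmoudi and Rousset \cite{MR}. The main difficulty is that the trapped gas becomes infinitely stiff. We therefore face a low Mach number problem in a moving domain even when $\ep$ is fixed.

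The paper is organized in the following way. The rest of this section introduces the {\it primitive system}. In Section \ref{s:target} we compare it with the incompressible {\it target system} and state the results. Section \ref{s:lowmach} shows how the incompressible obstruction reappears as $\ep\to0$. In Section \ref{s:gap} we rescale the flow in the gap and control the motion of the ball and the mass of the film. Section \ref{s:acoustic} contains the estimates of the acoustic system and the conclusion of the proof.

\subsection{Primitive system}

A bar denotes the horizontal part of a vector, so that $x=(\bar x,x_3)$. The container $\Omega\subset\mathbb R^3$ holds a closed homogeneous unit ball $B_t$ with centre $\cc(t)=(\va(t),1+h(t))$ and angular velocity $\om(t)$. In $\Omega_t=\Omega\setminus B_t$ the density $\vr$ and the velocity $\vu$ satisfy
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{ce}\\
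\vr(\partial_t\vu+\vu\cdot\Grad\vu)+\frac1{\ep^2}\Grad\vr^\gamma=\Div\mathbb S+\frac1\ep\vr\Grad F,\label{me}\\
\vu=0\ \text{ on }\partial\Omega,\qquad \vu=\vu_B:=\dot\cc+\om\times(x-\cc)\ \text{ on }\partial B_t.\label{bc}
\end{gather}
Here $\ep\in(0,1]$ is the Mach number, and the force is scaled as in \cite{KMNW}. With $\mathbb T=\mathbb S-\ep^{-2}\vr^\gamma\mathbb I$ and $\vc n=x-\cc$, the ball obeys Newton's laws
\begin{equation}\label{newton}
\mathfrak m\,\ddot\cc=\int_{\partial B_t}\mathbb T\vc n\dd S+\frac{\mathfrak m}{\ep}\Grad F,\qquad
\mathfrak j\,\dot\om=\int_{\partial B_t}\vc n\times\mathbb T\vc n\dd S .
\end{equation}
We take the initial speed of approach as the unit of velocity. The initial conditions are
\begin{equation}\label{ic}
\vr(0)=\vr_0,\quad \vu(0)=\vu_0,\quad \cc(0)=(0,0,1+h_0),\quad \dot\cc(0)=(\va_1,-1),\quad \om(0)=\om_0,
\end{equation}
where $0<h_0\le1/4$.

\subsection{Hypotheses}\label{s:hyp}

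The container is a bounded $C^\infty$ domain whose bottom is flat below the ball:
\[
\Omega\cap\{|\bar x|<2,\ |x_3|<3\}=\{|\bar x|<2,\ 0<x_3<3\}.
\]
The viscous stress is
\[
\mathbb S=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta\,\Div\vu\,\mathbb I,\qquad \mu>0,\quad\eta\ge0,
\]
and we put $\nu=4\mu/3+\eta$. We assume that $\Grad F$ is constant and that
\[
1<\gamma<\frac32 .
\]
The mass $\mathfrak m>0$, the moment of inertia $\mathfrak j>0$ and the vectors $\va_1\in\mathbb R^2$, $\om_0\in\mathbb R^3$ are arbitrary. The quantities listed in this subsection are called the {\it fixed data}.

\subsection{Classical solutions of the primitive system}

We call the initial data {\it admissible} if $\vr_0,\vu_0\in C^\infty(\overline{\Omega_0})$, $\min\vr_0>0$, and the compatibility conditions of all orders hold. This means that all material derivatives of \eqref{bc}, computed from the equations, are satisfied at $t=0$. The next statement is of a standard kind, compare \cite{Ta,HM}. We recall the argument because we need this particular continuation criterion.

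\begin{Proposition}\label{p:local}
For admissible data, \eqref{ce}--\eqref{ic} has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then at least one of the following properties fails on $[0,T)$:
\begin{itemize}
\item the distance from $B_t$ to $\partial\Omega$ has a positive lower bound;
\item $\vr$ is uniformly continuous and has a positive lower bound;
\item $\vu$ is bounded and $\Grad\vu\in L^2(0,T;L^\infty(\Omega_t))$.
\end{itemize}
\end{Proposition}

\begin{proof}
We use two facts about the Dirichlet problem for linear strongly parabolic systems. If the coefficients and the right-hand side have parabolic H\"older regularity of non-integer order $l$, and the data are compatible and of order $l+2$, then the solution is of order $l+2$ \cite{So}. If the leading coefficients are continuous on the closed cylinder, the others are bounded, the boundary values vanish and the initial value is smooth and compatible, then a right-hand side in $L^r_tL^p_x$ gives $\partial_t\vv,\nabla^2\vv\in L^r_tL^p_x$ \cite{DHP}. Both facts come with the corresponding estimates.

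In Lagrangian coordinates $\vc X=x+\int_0^t\vu$ we have $\vr=\vr_0/\det\nabla\vc X$. Equation \eqref{me} becomes a parabolic system in $\Omega_0$. It is linear in $\nabla^2\vu$ and $\nabla^2\vc X=\int_0^t\nabla^2\vu$, with coefficients that are smooth functions of $(x,\nabla\vc X,\nabla\vu)$. By \eqref{newton}, the time derivative of the boundary values involves only first derivatives of $\vu$ and $\vc X$. The first fact and the contraction principle give a unique local solution of order $2+l$, $0<l<1$. Moreover, if $\nabla\vu$ is of any non-integer order $l>0$ on a closed time interval, the same fact, applied on successive short intervals, shows that it is of order $l+1$. So the solution is smooth, and it can be continued as long as $\nabla\vu$ is H\"older continuous.

Suppose that $T<\infty$ and that the three properties hold. Then $\ddot\cc,\dot\om\in L^2(0,T)$. Map $\Omega_t$ smoothly onto $\Omega_0$ and subtract a smooth lifting of \eqref{bc}. For $3<p<\infty$, the second fact and \eqref{ce} give
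\[
\int_0^t\|\vu\|^2_{W^{2,p}}\le C+C\int_0^t\|\Grad\vr\|_{L^p}^2,\qquad
\|\Grad\vr(t)\|_{L^p}\le C+C\int_0^t\|\vu\|_{W^{2,p}} .
\]
Hence $\Grad\vr\in L^\infty_tL^p_x$. The term $|\ddot\cc|+|\dot\om|\le C(1+\|\Grad\vu\|_{L^\infty})$ can be absorbed by interpolation, so we may apply the second fact again with $r=p$. For large $p$ this makes $\Grad\vu$ H\"older continuous up to $t=T$, which contradicts maximality.
\end{proof}

\section{Target system and main result}\label{s:target}

As $\ep\to0$ with $\vr\to1$, equations \eqref{ce}, \eqref{me} formally turn into
\begin{equation}\label{inc}
\Div\vc U=0,\qquad \partial_t\vc U+\vc U\cdot\Grad\vc U+\Grad P=\mu\Delta_x\vc U .
\end{equation}
In this model the fluid has to leave the space below the ball, and the resulting friction prevents the contact. We now describe a flow in which the gas stays there. Put
\[
z=\bar x-\va(t),\quad \phi(z)=1-\sqrt{1-|z|^2},\quad g=h(t)+\phi(z),\quad g_0=h_0+\phi(z),\quad y=\frac{x_3}{g}.
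\]
The {\it gap} is the set $\{|z|\le1/2,\ 0<y<1\}$. By a partition of unity we extend $y$, once and for all, to a function of $(\cc,x)$ equal to $0$ on $\partial\Omega$ and to $1$ on the ball. Outside the part $|z|<1/20$ of the gap this extension is smooth, uniformly for $\cc$ near $(0,0,1)$ with $h\ge0$. The reference flow is
\begin{equation}\label{ref}
\vV=y\,\vu_B,\qquad r=\frac{g_0}{g}\ \text{ in the gap},\qquad r=1\ \text{ elsewhere}.
\end{equation}

Consider the smooth vector fields on $\overline{\Omega_0}$ tangent to the boundary, and take a finite family which generates them with smooth coefficients. Let $\|\varphi\|_{k,*}$ be the sum of the $W^{1,2}(\Omega_0)$ norms of all derivatives of $\varphi$ of order at most $k$ along this family.

\begin{Theorem}\label{t:main}
Assume the hypotheses of Section \ref{s:hyp}. There are integers $k,N\ge1$ depending only on $\gamma$, and for every $\sigma\in(0,1/2]$ a number $h_*\in(0,1/4]$ depending only on $\sigma$ and the fixed data, with the following property.

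Let $0<\ep\le1$ and $0<h_0\le h_*\ep^N$. Then there is $\sigma_0>0$ such that, for all admissible data with
\begin{equation}\label{data}
\|\vr_0-1\|_{k,*}+\|\vu_0-\vV(0)\|_{k,*}\le\sigma_0,
\end{equation}
the maximal smooth solution of \eqref{ce}--\eqref{ic} ends in a collision:
\[
T\le 2h_0,\qquad \lim_{t\to T}h(t)=0 .
\]
Moreover $\ddot\cc,\dot\om\in L^2(0,T)$, and for $0\le t<T$
\begin{equation}\label{concl}
|\dot\cc(t)-\dot\cc(0)|+|\om(t)-\om_0|\le\sigma,\qquad \sup_{\Omega_t}\Big|\frac{\vr}{r}-1\Big|\le\sigma .
\end{equation}
In particular, the ball hits the wall with normal speed at least $1-\sigma$. Admissible data satisfying \eqref{data} exist, with $\vr_0\equiv1$.
\end{Theorem}

The proof also covers a prescribed motion of the domain, with \eqref{newton} replaced by $\ddot\cc=\dot\om=0$. The next result shows that the initial distance has to be bounded by a power of the Mach number.

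\begin{Proposition}\label{p:nec}
Consider a smooth solution on $[0,T)$ with $|\va|\le1$, $\dot h\le-1/2$ and $h\to0$ as $t\to T$. Suppose that
\begin{equation}\label{K}
\sup_{t<T}\Big(|\dot\cc|^2+\int_{\Omega_t}\vr|\vu|^2+\frac{\vr^\gamma-\gamma(\vr-1)-1}{\ep^2}\dd x\Big)+\int_0^T\!\!\int_{\Omega_t}|\Grad\vu|^2\dd x\dd t\le K .
\end{equation}
Then $h_0\le C(K,\gamma)\,\ep^{2/3}$.
\end{Proposition}

For small $\sigma_0$, the solutions of Theorem \ref{t:main} satisfy \eqref{K} with $K$ independent of $\ep$. This follows from the energy identity, Korn's inequality and $T\le\ep$.

We make no attempt to optimize $N$, and we leave the case $\gamma\ge3/2$ open. Formally, the pressure of the trapped gas drives a horizontal flow whose Reynolds number behaves like $h^{3/2-\gamma}$, so a different method seems to be needed beyond $3/2$.

\section{Low Mach number limit}\label{s:lowmach}

We prove Proposition \ref{p:nec} by a compressible version of the flux argument of Starovoitov \cite{St}. In this section the constants do not depend on $\ep$.

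Let $H\le h_0$, and let $J$ be the time interval on which $H/2\le h\le H$. Its length is at most $H$. Fix a nonzero smooth function $\psi_0\ge0$ supported in the unit disk. Put $\psi=\psi_0(z/\sqrt H)$ in the gap and $\psi=0$ elsewhere. For $t\in J$ the support of $\psi$ has thickness at most $2H$ and volume at most $CH^2$. During $J$ the integral $\int\psi\dd x=\int\psi g\dd z$ decreases by $cH^2$.

By \eqref{K} we have $\int_{\{\vr\le2\}}(\vr-1)^2+\int_{\{\vr>2\}}\vr\le C_K\ep^2$. Together with the Poincar\'e inequality in $x_3$, this gives
\[
\Big|\int(\vr-1)\psi\dd x\Big|\le C_K(\ep H+\ep^2),\qquad
\int_{{\rm supp}\,\psi}\vr|\bar\vu-\dot\va|\dd x\le CH^2\|\Grad\vu\|_{L^2(\Omega_t)}+C_K(H^2+\ep).
\]
We integrate the identity $\frac{\rm d}{{\rm d}t}\int\vr\psi=\int\vr(\bar\vu-\dot\va)\cdot\nabla_z\psi$ over $J$ and divide by $H^2$:
\[
c\le C\Big(\int_J\!\int_{\Omega_t}|\Grad\vu|^2\Big)^{1/2}+C_K\Big(H^{1/2}+\frac{\ep}{H^{3/2}}+\frac{\ep^2}{H^2}\Big).
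\]
Hence there are $H_K\in(0,1]$ and $A_K$ such that $\int_J\int|\Grad\vu|^2\ge c'>0$ whenever $A_K\ep^{2/3}\le H\le\min(h_0,H_K)$. By \eqref{K}, this range contains at most $K/c'$ powers of two. Therefore
\[
H_Kh_0\le\min(h_0,H_K)\le 2^{1+K/c'}A_K\,\ep^{2/3},
\]
and the proposition is proved.

\section{Flow in the gap}\label{s:gap}

We turn to Theorem \ref{t:main} and fix
\begin{equation}\label{expo}
\kappa=\frac{3-2\gamma}4\in\Big(0,\frac14\Big),\qquad \beta=\frac{\kappa(\gamma-1)}8<\frac{\kappa}{16},\qquad k=1+\Big\lceil\frac2\beta\Big\rceil .
\end{equation}
From now on $C$ denotes a constant of the form $C'\ep^{-n}$, where $n$ depends only on $\gamma$ and $C'$ only on the fixed data. We write $A\lesssim B$ for $A\le CB$. The symbol $o(1)$ stands for a quantity bounded by $Ch_0^{c}$ with $c=c(\gamma)>0$. We always assume that $h_0$ is below a small fixed constant.

\subsection{Scaling}

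Take $\zeta\in C_c^\infty(\{|\bar x|<2,|x_3|<3\})$ equal to $1$ for $|\bar x|\le3/2$, $|x_3|\le5/2$, and set
\[
\vW=(\zeta\dot\va,\dot h\,y),\qquad \vb=\vV-\vW,\qquad \vv=\vu-\vV .
\]
The flow of $\vW$ maps $\Omega_0$ onto $\Omega_t$ and preserves the coordinates $(z,y)$ in the gap. The field $\vb$ is tangent to $\partial\Omega_t$, and $\vv$ vanishes there. The mass $m(t,z)=\int_0^g\vr\dd x_3$ of a column satisfies
\begin{equation}\label{col}
\partial_tm+{\rm div}_z\int_0^g\vr\,(\bar\vv+\bar\vb)\dd x_3=0 .
\end{equation}
We put $M=\log(m/g_0)$. We cover $\Omega_t$ by {\it patches} $Q$ of two kinds.

\medskip\noindent{\it Boxes.} For each $\xi\in\mathbb R^2$ with $|\xi|\le1/4$, let
\begin{gather*}
G=g(t,\xi),\qquad G_0=g_0(\xi),\qquad R=m(t,\xi),\qquad L=G^{3/4},\\
\Lambda=(1+G_0^\gamma G^{1-\gamma})^{1/2},\qquad \theta=G^\beta\Lambda^{-1/2}.
\end{gather*}
With $X=(z-\xi)/L$, the box is $Q=\{|X|<1/100,\ 0<y<1\}$. Its cut-off $\chi$ is a fixed smooth nonincreasing function of $|X|$, equal to $1$ for $|X|\le1/200$ and to $0$ near $|X|=1/100$. In the coordinates $(z,y)$ we use the commuting fields
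\[
Z_1=L\partial_{z_1},\qquad Z_2=L\partial_{z_2},\qquad Z_3=\theta\,y(1-y)\partial_y .
\]

\noindent{\it The outer patch.} This is $\Omega_t$ without the part $|z|\le1/16$ of the gap. Here we set $G=G_0=R=L=\Lambda=\theta=1$. The cut-off $\chi$ equals $1$ except in the part $|z|\le1/8$ of the gap, where it depends only on $z$ and vanishes for $|z|\le1/10$. The $Z_j$ are finitely many fields which generate the fields tangent to $\partial\Omega_t$, and $(X,y)$ denotes a finite atlas of charts that flatten the boundary. Both are transported by $\vW$ and are smooth uniformly in $h_0$.

\medskip
In every patch we introduce the time $\tau=\int_0^t{\rm d}t/G$ and denote ${\rm d}/{\rm d}\tau$ by a prime. The quantity $s=-G'/G$ equals $-\dot h$ in a box and $0$ in the outer patch. Further, let
\begin{gather*}
\DD=G\Grad,\qquad \partial_\tau=G(\partial_t+\vW\cdot\Grad),\qquad \TT=G(\partial_t+\vu\cdot\Grad)=\partial_\tau+(\vv+\vb)\cdot\DD,\\
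q=\log\frac{\vr G}R,\qquad \vq=\DD q,\qquad \Pi=\ep^{-2}R^\gamma G^{1-\gamma},\\
\LL\vv=\mu\,(\DD\cdot\DD)\vv+(\nu-\mu)\DD(\DD\cdot\vv)=\nu\,\DD(\DD\cdot\vv)-\mu\,\DD\times(\DD\times\vv).
\end{gather*}
Equations \eqref{ce}, \eqref{me} and the gradient of \eqref{ce} become
\begin{align}
\TT q+\DD\cdot\vv&=H_0, & H_0&=-s-\DD\cdot\vV-R'/R,\label{S1}\\
Re^q\TT\vv+\gamma\Pi e^{\gamma q}\vq-\LL\vv&=\vc H, & \vc H&=\LL\vV-Re^q(\TT\vV-\ep^{-1}G\Grad F),\label{S2}\\
\TT\vq+\DD(\DD\cdot\vv)+\sum_j q_j\DD v_j&=\vc K, & \vc K&=\DD H_0-s\vq-\sum_jq_j\DD V_j .\label{S3}
\end{align}
Here $q_j$ are the components of $\vq$. This is an acoustic system with Reynolds number $R$ and stiffness $\Pi$. At the point of contact $\Pi\to\infty$. The scales are chosen so that
\begin{equation}\label{gain}
\Lambda G^{1/4}\lesssim G^\kappa,\qquad \Lambda\theta^2=G^{2\beta}.
\end{equation}
The number $G^{1/4}$ is both the aspect ratio of a box and the relative variation of its height. The first inequality in \eqref{gain}, which uses $\gamma<3/2$, says that both are small compared with $1/\Lambda$.

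\subsection{Uniform estimates}

We write $\varphi^\alpha=Z^\alpha\varphi$. In the outer patch $Z^\alpha$ runs over all ordered products. Put
\[
\langle\varphi\rangle=\frac1{L^2G}\int_Q\varphi\dd x,\qquad \av{\varphi}=\langle\chi^2e^q\varphi\rangle,\qquad \|\varphi\|^2=\langle|\varphi|^2\rangle,
\]
\[
\|\varphi\|_j=\sum_{|\alpha|\le j}\|\varphi^\alpha\|,\qquad |\varphi|_j=\sum_{|\alpha|\le j}\|\varphi^\alpha\|_{L^2_XL^\infty_y}.
\]
The solution is measured by
\begin{align*}
\E&=R^{1/2}\|\vv\|_k+\Lambda\|q\|_k+\|\vq\|_{k-1}+R^{1/2}\Lambda^{-1}\|\DD\vv\|_{k-1},\\
\D_0&=\|\vv\|_k+\Lambda\|q\|_k+\Lambda\|\vq\|_{k-1}+\|\DD\vv\|_{k-1},\\
\D&=\D_0+\|\DD\vv\|_k+\Lambda^{-1}\|\DD^2\vv\|_{k-1}.
\end{align*}
Once $h_0$ is given, we choose $\sigma_0$ in \eqref{data} so small that at $t=0$
\begin{equation}\label{init}
\E\le h_0\ \text{ in every patch},\qquad |M|+|\nabla_zM|\le h_0\ \text{ for }|z|\le1/4 .
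\end{equation}
Below, $I$ is any $\tau$-interval of length at most one within the time range considered.

\begin{Proposition}\label{p:boot}
Let $0<\delta\le1$. Suppose that a smooth solution satisfies \eqref{init} and that, on $[0,t_*]$ and in every patch,
\begin{equation}\label{B}
|\dot\cc-\dot\cc(0)|+|\om-\om_0|\le\frac12,\quad \sup_{|z|\le1/4}|M|\le1,\quad \E\le\delta G^\beta,\quad \int_IG^{-2\beta}\D^2\dd\tau\le\delta^2 .
\end{equation}
Then on the same interval
\begin{equation}\label{Bimp}
\|\ddot\cc\|_{L^2(0,t_*)}+\|\dot\om\|_{L^2(0,t_*)}+\sup_{|z|\le1/4}|M|=o(1),\qquad G^{-2\beta}\E^2+\int_IG^{-2\beta}\D^2\dd\tau\le C\delta^3+o(1).
\end{equation}
\end{Proposition}

We assume \eqref{B} until the proof is completed in Section \ref{s:concl}. Then $t_*\le2h_0$, $R$ is comparable to $G_0$, $\Lambda^2\lesssim1+\Pi\lesssim\Lambda^2$ and $\E\lesssim\D_0$. In a box we have $1/2\le s\le3/2$, so $G$ decays exponentially in $\tau$. Since $G\ge h$, in every patch
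\begin{equation}\label{Gint}
\int G^c\dd\tau=\int G^{c-1}\dd t\lesssim h_0^c,\qquad \int G^c\D\dd\tau\le\Big(\int G^c\dd\tau\int G^c\D^2\dd\tau\Big)^{1/2}=o(1)
\end{equation}
for each fixed $c\in(0,1]$.

We next describe the geometry of a box. Let $O(A)$ denote a function bounded by $CA$ together with its derivatives in $(X,y)$. On $Q$ the ratio $g/G$ lies in $[39/40,41/40]$, and $z$, $\nabla\phi$ are $O(G^{1/2})$. Hence $g/G=1+O(G^{1/4})$ and
\begin{equation}\label{geo}
\DD=G^{1/4}(Z_1,Z_2,0)+\vN\partial_y,\qquad \vN=\frac Gg(-y\nabla\phi,1)=\vc e_3+O(G^{1/4}),\qquad \bar\vN=O(G^{1/2}).
\end{equation}
In particular, in a box,
\begin{equation}\label{hor}
\|\bar\vq\|_{k-1}\lesssim G^{1/4}\min(\E,\D/\Lambda),\qquad \|(\DD\times(\DD\times\vv))_3\|_{k-1}\lesssim(G^{1/4}+G^{1/2}\Lambda)\D\lesssim G^{1/4}\D .
\end{equation}
Formula \eqref{geo} also gives
\begin{equation}\label{comm}
[Z^\alpha,\DD]=\sum_{|\tilde\alpha|<|\alpha|}O\big(G^{1/4}+\theta\,1_{\{\alpha_3>0\}}\big)\,\partial_yZ^{\tilde\alpha},\qquad
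\|\varphi^\alpha\|\lesssim\theta\|\DD\varphi\|_{|\alpha|-1}\ \text{ if }\alpha_3>0 .
\end{equation}
In the outer patch the first formula holds with $\DD$ in place of $\partial_y$ and with coefficients $O(1)$.

\begin{Lemma}\label{l:calc}
In every patch the following statements hold.
\begin{itemize}
\item[(i)] $|q|_{k-1}+\|\vq\|_{k-1}\lesssim\min(\E,\D_0/\Lambda)$, \ $|\vv|_k\lesssim\D$ \ and \ $|\DD\vv|_{k-1}^2\lesssim\Lambda\D_0\D$.
\item[(ii)] $\|\varphi\psi\|_j\lesssim|\varphi|_j\|\psi\|_j$ for $j=k-1,k$. If $\Phi$ is smooth and $\Phi(0)=0$, then
\[
|\Phi(q)|_{k-1}\lesssim|q|_{k-1},\qquad \|\Phi(q)-\Phi'(0)q\|_k\lesssim|q|_{k-1}\|q\|_k .
\]
\item[(iii)] $Z^\alpha\TT\varphi=(\TT+\lambda_\alpha)\varphi^\alpha+\mathcal C_\alpha\varphi$, where $0\le\lambda_\alpha(\tau)\lesssim1$ and
\begin{align}
\|\mathcal C_\alpha\varphi\|&\lesssim\D\|\DD\varphi\|_{k-1}+G^{1/4}\|\varphi\|_k &&\text{for }|\alpha|\le k,\label{C1}\\
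\|\mathcal C_\alpha\varphi\|&\lesssim(G^{-\beta}\Lambda\D+G^{1/4})\|\varphi\|_{k-1}&&\text{for }|\alpha|\le k-1.\label{C2}
\end{align}
In a box, $\lambda_\alpha\ge s\big(\frac34(\alpha_1+\alpha_2)+\beta\alpha_3\big)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from the Sobolev inequality in $y$, namely $|\varphi|_j^2\lesssim\|\varphi\|_j(\|\varphi\|_j+\|\DD\varphi\|_j)$. For (ii), note that in each term of the Leibniz or chain rule all factors but one can take two more derivatives, and use $W^{2,2}\subset L^\infty$ in the variable $X$. The constants in (i) and (ii) do not depend on $\ep$.

In (iii) we have $\mathcal C_\alpha=[Z^\alpha,(\vv+\vb)\cdot\DD]$. In the outer patch $\lambda_\alpha=0$. In a box $\lambda_\alpha=-(\log(L^{\alpha_1+\alpha_2}\theta^{\alpha_3}))'$, and the lower bound holds because $\Lambda$ increases. For a field $\vc w$ tangent to the walls,
\begin{equation}\label{tang}
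\vc w\cdot\DD=G^{1/4}(w_1Z_1+w_2Z_2)+\theta^{-1}\frac{\vc w\cdot\vN}{y(1-y)}\,Z_3 .
\end{equation}
Since $\bar\vb=O(1)$ and $b_3=O(G^{1/2})$, we have $\vb\cdot\vN=O(G^{1/2})$. Also $G^{1/4}\lesssim\theta$. Hence $\vb\cdot\DD=\sum_jO(G^{1/4})Z_j$, which accounts for the terms with $G^{1/4}$. The contribution of $\vv$ to \eqref{C1} is at most $C|\vv|_k\|\DD\varphi\|_{k-1}$, by the Leibniz rule and \eqref{comm}.

For \eqref{C2} we apply \eqref{tang} to $\vv$. If $\varphi$ vanishes at $y=0$, then $\varphi(y)/y=\int_0^1(\partial_y\varphi)(\ell y)\dd\ell$, and $y\partial_y$ commutes with dilations. The same holds at $y=1$. Therefore
\[
\Big|\frac{\vv\cdot\vN}{y(1-y)}\Big|_{k-1}\lesssim|\vv|_{k-1}+|\DD\vv|_{k-1}\lesssim\Lambda^{1/2}\D .
\]
As $\theta^{-1}\Lambda^{1/2}=G^{-\beta}\Lambda$, the Leibniz rule gives \eqref{C2}. In the outer patch one argues in the same way in each chart, using that $\vb$ and the brackets $[Z_i,Z_j]$ are smooth combinations of the $Z_j$.
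\end{proof}

Let $A=|\ddot\cc|+|\dot\om|$ and define
\[
f=G^\kappa+GA,\qquad \varpi=G^\beta+R^{1/2}.
\]

\begin{Lemma}\label{l:source}
In every patch
\begin{gather*}
|R'/R|+\|H_0\|_k\lesssim G^{1/4}(1+\D),\qquad \|\vc K\|_{k-1}\lesssim f,\\
\|\vc H\|_{k-1}\lesssim f+R^{1/2}\E,\qquad \|\vc H\|_k\lesssim f+R^{1/2}\E+\E\D,\qquad \|R\TT\vv\|_{k-1}\lesssim\Lambda\D+f .
\end{gather*}
\end{Lemma}

\begin{proof}
In a box, \eqref{col} reads
\[
\Big(\frac gG\int_0^1e^q\dd y\Big)\partial_\tau M=-G^{1/4}\sum_{i=1}^2Z_i\Big(\frac gG\int_0^1e^q(v_i+b_i)\dd y\Big).
\]
Thus, pointwise on $Q$,
\begin{equation}\label{Mdot}
|\partial_\tau M|+L|\nabla_z\partial_\tau M|\lesssim G^{1/4}(1+\D).
\end{equation}
At $z=\xi$ this bounds $R'/R$. From $\vV=y\vu_B$ and $(\vu_B)_3=-s+O(G^{1/2})$ we get
\begin{gather*}
\DD V_j=(\vu_B)_j\vN+O(G),\qquad \DD\cdot\vV=-s+O(G^{1/4}),\qquad \LL\vV=O(G^{1/4}),\\
\TT\vV=\vv\cdot\DD\vV+O(G^{1/2}+GA).
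\end{gather*}
In particular, $s\vq+\sum_jq_j\DD V_j=O(1)\bar\vq+O(G^{1/4})q_3$, and $\bar\vq$ is estimated by \eqref{hor}. The bounds for $H_0$, $\vc K$ and $\vc H$ now follow from Lemma \ref{l:calc}(ii). In the outer patch they hold because $\vV$ is uniformly smooth and $G=R=1$. The last bound comes from \eqref{S2}.
\end{proof}

We call a box {\it long} if $G_0<h_0^{1/4}$. All other patches are {\it short}. In a long box $\varpi=o(1)$. In a short patch $G$ is comparable to $G_0$, $\Lambda\lesssim1$, and the whole range of $\tau$ has length at most $Ch_0^{3/4}$. Moreover $\D_0\lesssim R^{-1/2}\E\lesssim h_0^{-1/8}\E$ there. Consequently
\begin{equation}\label{short}
\int G^{-2\beta}\D_0\D\dd\tau=o(1)\quad\text{in short patches}.
\end{equation}

\subsection{Estimates in the equations of the ball}

\begin{Lemma}\label{l:ball}
$\|A\|_{L^2(0,t_*)}=o(1)$.
\end{Lemma}

\begin{proof}
By \eqref{newton},
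\[
A\lesssim1+\int_{\partial B_t}\vr^\gamma+|\Grad\vV|+|\Grad\vv|\dd S .
\]
Assumption \eqref{B} and Lemma \ref{l:calc}(i) give $\vr\lesssim r$. In the gap $r\le1+h_0/g$ and $|\Grad\vV|\lesssim1/g$. So the first two integrands contribute at most $C(1+h_0^\gamma h^{1-\gamma}+|\log h|)$. Since $\dot h\le-1/2$ and $\gamma<3/2$, this is $o(1)$ in $L^2(0,t_*)$.

In any patch $\sup_Q|\Grad\vv|^2\lesssim G^{-2}\Lambda\D_0\D$, and therefore
\[
S^2:=\int_0^{t_*}\sup_Q|\Grad\vv|^2\dd t\lesssim\int G^{-1}\Lambda\D_0\D\dd\tau .
\]
By \eqref{short}, $S=o(1)$ in the outer patch, and $S=o(1)|\xi|^{-1}$ in a short box. In a long box we use $G^{-1}\Lambda\lesssim G^{-5/4}$ and $G\ge\phi(\xi)$, and sum a geometric series over unit $\tau$-intervals. This gives $S\lesssim|\xi|^{-5/4}$. Long boxes have $|\xi|\lesssim h_0^{1/8}$, so $\int_{|\xi|\le1/4}S\dd\xi=o(1)$. Minkowski's inequality finishes the proof.
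\end{proof}

We say that a function $\NN(\tau)$ is {\it negligible} if
\[
\int_IG^{-2\beta}|\NN|\dd\tau\le C\delta^3+o(1)\quad\text{for all }I .
\]
By \eqref{Gint} and Lemma \ref{l:ball}, $\int G^{-2\beta}f^2\dd\tau=o(1)$. In view of \eqref{B} and \eqref{short}, the functions
\begin{equation}\label{negl}
G^{-\beta}\E\D^2,\qquad f\D+f^2,\qquad \varpi\D_0\D
\end{equation}
are negligible in every patch, and $\D_0\D$ is negligible in short patches. The letter $\NN$ will denote any negligible function.

We shall use Gronwall's lemma in the following form. Suppose that $|Y|\lesssim\E^2$, $Y\ge-o(1)G^{2\beta}$ and $\Psi\ge0$. Then
\begin{equation}\label{gron}
Y'+\frac14Y+\Psi\le\NN\quad\Longrightarrow\quad G^{-2\beta}Y\le C\delta^3+o(1)\ \text{ and }\ \Psi\text{ is negligible}.
\end{equation}
Indeed, $(G^{-2\beta})'\le3\beta G^{-2\beta}$ with $3\beta<1/8$, and the initial value is controlled by \eqref{init}.

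We also record the transport formula
\begin{equation}\label{transp}
\Big|\av\varphi'-\av{\TT\varphi}-\frac32s\av\varphi-\langle(\partial_\tau\chi^2)e^q\varphi\rangle\Big|\lesssim G^{1/4}(1+\D)\langle|\varphi|\rangle,\qquad -C\le\partial_\tau\chi^2\le0 .
\end{equation}
It follows from \eqref{ce}, since $\av\varphi=(L^2R)^{-1}\int\chi^2\vr\varphi\dd x$ and the boxes shrink. The error in \eqref{transp} is negligible whenever $\langle|\varphi|\rangle\lesssim\E^2$.

\subsection{Estimates in the continuity equation}

The next lemma says that the gas is trapped in the gap.

\begin{Lemma}\label{l:mass}
At the centre $z=\xi$ of every box,
\[
|M|+G^{-\beta}\Lambda L\,\big|\nabla_z\log(m/g)\big|=o(1).
\]
\end{Lemma}

\begin{proof}
The bound on $M$ follows from \eqref{init}, \eqref{Mdot} and \eqref{Gint}. By \eqref{gain}, $G^{-\beta}\Lambda L\lesssim G^{1/2+\kappa-\beta}$. Since $G$ decreases, \eqref{Mdot} gives
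\[
G^{1/2+\kappa-\beta}|\nabla_zM|\lesssim h_0+G^{1/2+\kappa-\beta}\int_0^\tau G^{-1/2}(1+\D)\le h_0+\int_0^\tau G^{\kappa-\beta}(1+\D)=o(1).
\]
Finally, $\log(m/g)=M+\log(g_0/g)$ and
\[
G^{1/2+\kappa-\beta}|\nabla_z\log(g_0/g)|\lesssim G^{\kappa-\beta}h_0/G_0\le h_0^{\kappa-\beta}.\qedhere
\]
\end{proof}

\section{Estimates of the acoustic system}\label{s:acoustic}

The term $\frac32s\av\varphi$ in \eqref{transp} and the increase of $\Pi$ make our norms grow. For derivatives of high order, this growth is outweighed by $\lambda_\alpha$. At low order it is controlled by Lemma \ref{l:mass} and by the following estimate on single columns.

\subsection{Effective velocity}

\begin{Lemma}\label{l:eff}
In long boxes $\|\vq\|_{k-2}=o(1)G^\beta$.
\end{Lemma}

\begin{proof}
Let $w=Rv_3+\nu e^{-q}q_3$, so that $\|w\|_{k-1}\lesssim\E$. Equation \eqref{S1} and the third components of \eqref{S2}, \eqref{S3} yield
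\begin{equation}\label{weq}
e^q\TT w+\frac\gamma\nu\Pi e^{(\gamma+1)q}(w-Rv_3)=J,
\end{equation}
where
\[
J=\nu\sum_{i=1}^2(q_3\DD_iv_i-q_i\DD_3v_i)-\mu(\DD\times(\DD\times\vv))_3+H_3+\nu K_3-\nu q_3H_0+R'e^qv_3 .
\]
By \eqref{geo}, $q_3\DD_iv_i-q_i\DD_3v_i=G^{1/4}(q_3Z_iv_i-Z_iq\,\DD_3v_i)$. Hence \eqref{hor} and Lemma \ref{l:source} give
\[
\|J\|_{L^\infty_XL^2_y}\lesssim f+G^{1/4}\D+R^{1/2}\E .
\]

Fix a column $z$ which belongs to the box at some time. It then belongs to the box at all earlier times. Put $P=R^{-1}\int_0^g\vr w^2\dd x_3$, which is comparable to $\int_0^1w^2\dd y$. As in \eqref{col},
\[
P'=\frac2R\int_0^g\vr\,w\TT w\dd x_3-\frac GR\,{\rm div}_z\int_0^g\vr w^2(\bar\vv+\bar\vb)\dd x_3-\frac{R'}RP .
\]
The last two terms are bounded by $CG^{1/4}(1+\D)\E^2$. We insert \eqref{weq} and use $\E\le G^\beta$. For $\tilde P=G^{-2\beta}P$ we obtain, with $c_0>0$ independent of $\ep$,
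\[
\tilde P'+(c_0\Pi-2\beta s)\tilde P\lesssim G_0\Pi+\psi,\qquad \psi=G^{-\beta}(f+G^{1/4}\D)+G_0^{1/2}.
\]
By Lemma \ref{l:ball}, $\int_IGA\dd\tau\lesssim\sup_IG^{1/2}$. Hence $\int_I\psi\dd\tau\lesssim G_0^{\kappa/2}$. Also $\tilde P(0)\lesssim G_0$.

Recall that $\Pi$ is comparable to $\ep^{-2}G_0^\gamma G^{1-\gamma}$. Choose $c_1>0$ so small that $c_0\Pi\ge2$ when $G\le G_1:=c_1G_0^{\gamma/(\gamma-1)}$. As long as $G\ge G_1$ we have $\Pi\lesssim1$, and integration gives
\[
\tilde P\lesssim(G_0/G_1)^{2\beta}G_0^{\kappa/2}\lesssim G_0^{\kappa/4},
\]
by the choice of $\beta$ in \eqref{expo}. Once $G\le G_1$, we have $c_0\Pi-2\beta s\ge c_0\Pi/2\ge1$, so the bound $\tilde P\lesssim G_0^{\kappa/4}$ persists.

Thus $\|w\|=o(1)G^\beta$. Since $\|Rv_3\|\le R^{1/2}\E$ and \eqref{hor} holds, $\|\vq\|=o(1)G^\beta$. It remains to interpolate with $\|\vq\|_{k-1}\le G^\beta$, using $\|\varphi\|_j^2\lesssim\|\varphi\|_{j-1}\|\varphi\|_{j+1}$. This inequality is obtained by extending $\varphi$ in $X$ and integrating by parts. The field $Z_3$ produces no boundary terms.
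\end{proof}

\subsection{Gradient of the density}

\begin{Lemma}\label{l:grad}
In every patch and for $|\alpha|\le k-1$, we have $G^{-2\beta}\|\chi\vq^\alpha\|^2\le C\delta^3+o(1)$, and $\Lambda^2\|\chi\vq^\alpha\|^2$ is negligible.
\end{Lemma}

\begin{proof}
We apply $Z^\alpha$ to \eqref{S3}. Lemmas \ref{l:calc} and \ref{l:source} give
\begin{equation}\label{qal}
(\TT+\lambda_\alpha)\vq^\alpha+Z^\alpha\DD(\DD\cdot\vv)=\vc K_\alpha,\qquad
\|\vc K_\alpha\|\lesssim f+G^{-\beta}\Lambda\D\|\vq\|_{k-1}\lesssim f+G^{-\beta}\D^2 .
\end{equation}
So $\E\|\vc K_\alpha\|$ is negligible, and by \eqref{transp}
\begin{equation}\label{q1}
\frac12\av{|\vq^\alpha|^2}'+\Big(\lambda_\alpha-\frac34s\Big)\av{|\vq^\alpha|^2}+\av{\vq^\alpha\cdot Z^\alpha\DD(\DD\cdot\vv)}\le\NN .
\end{equation}
In a short patch both $\av{|\vq^\alpha|^2}$ and the last bracket are bounded by $C\D_0\D$. Hence \eqref{gron} applies directly.

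In a long box we substitute from \eqref{S2}
\[
\nu\DD(\DD\cdot\vv)=Re^q\TT\vv+\gamma\Pi e^{\gamma q}\vq+\mu\DD\times(\DD\times\vv)-\vc H .
\]
Replacing the two exponentials by $1$ changes the last bracket in \eqref{q1} by at most
\[
C|q|_{k-1}(\Lambda\D+f)\|\vq\|_{k-1}\lesssim\E\D(\D+f).
\]
The contributions of $\vc H$, $R\lambda_\alpha\vv^\alpha$ and $R\,\mathcal C_\alpha\vv$ are bounded by $C(f\D+\varpi\D_0\D+\E\D^2)$. In the term with the double curl we separate the horizontal components from the vertical one. By \eqref{hor} this term is at most
\[
C\big(\Lambda\D\|\bar\vq\|_{k-1}+G^{1/4}\D\|\vq\|_{k-1}\big)\lesssim G^{1/4}\D^2,
\]
which is negligible in a long box. Therefore
\begin{equation}\label{q2}
\nu\av{\vq^\alpha\cdot Z^\alpha\DD(\DD\cdot\vv)}=\gamma\Pi\av{|\vq^\alpha|^2}+R\av{\vq^\alpha\cdot\TT\vv^\alpha}+\NN .
\end{equation}

In the inertial term we integrate by parts in time. Since $R\|\vq^\alpha\|\|\vv^\alpha\|\le R^{1/2}\E^2$, formulas \eqref{transp} and \eqref{qal} give
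\[
R\av{\vq^\alpha\cdot\TT\vv^\alpha}=\big(R\av{\vq^\alpha\cdot\vv^\alpha}\big)'+R\av{\vv^\alpha\cdot Z^\alpha\DD(\DD\cdot\vv)}+\NN .
\]
In the last bracket we use \eqref{comm} and move one space derivative onto $\chi^2e^q\vv^\alpha$, which vanishes on $\partial Q$. As $\|\DD(\chi^2e^q\vv^\alpha)\|\lesssim\D$, this term is bounded by $CR\D_0\D$. Thus
\[
Y=\frac\nu2\av{|\vq^\alpha|^2}+R\av{\vq^\alpha\cdot\vv^\alpha}
\quad\text{satisfies}\quad
Y'+\Big(\nu\Big(\lambda_\alpha-\frac34s\Big)+\gamma\Pi\Big)\av{|\vq^\alpha|^2}\le\NN .
\]
The second term of $Y$ is $o(1)G^{2\beta}$. If $|\alpha|=k-1$, then $\lambda_\alpha\ge\beta(k-1)s\ge2s$. If $|\alpha|\le k-2$, then $\av{|\vq^\alpha|^2}$ is negligible by Lemma \ref{l:eff}. In both cases
\[
Y'+\frac14Y+\Big(\frac\nu2+\gamma\Pi\Big)\av{|\vq^\alpha|^2}\le\NN,
\]
and \eqref{gron} finishes the proof.
\end{proof}

\subsection{Acoustic energy}

\begin{Lemma}\label{l:energy}
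In every patch and for $|\alpha|\le k$,
\[
G^{-2\beta}\big(R\|\chi\vv^\alpha\|^2+\Lambda^2\|\chi q^\alpha\|^2\big)\le C\delta^3+o(1),
\]
and $\|\chi\vv^\alpha\|^2+\|\chi\DD\vv^\alpha\|^2$ is negligible.
\end{Lemma}

\begin{proof}
We apply $Z^\alpha$ to \eqref{S2}, multiply by $\chi^2\vv^\alpha$ and take the average $\langle\cdot\rangle$. The contribution of $\vc H$ is negligible by Lemma \ref{l:source}.

For the inertial term we write
\[
Z^\alpha(Re^q\TT\vv)=Re^q\big((\TT+\lambda_\alpha)\vv^\alpha+\mathcal C_\alpha\vv\big)+[Z^\alpha,e^q]R\TT\vv .
\]
In each product making up the last commutator, one factor can be put in $L^\infty_XL^2_y$. So its norm in $L^2_XL^1_y$ is at most $C\|q\|_k\|R\TT\vv\|_{k-1}\lesssim\E(\D+f)$. We pair it with $|\vv|_k\lesssim\D$. By \eqref{C1}, $R\|\vv^\alpha\|\|\mathcal C_\alpha\vv\|\lesssim\E\D^2+R\D_0^2$. Also $R\|\vv^\alpha\|^2\le R\D_0^2$ is negligible. Hence the inertial term equals $\frac12\av{R|\vv^\alpha|^2}'+\NN$.

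In the viscous term we integrate by parts once, also in the commutators \eqref{comm}. Since $|\DD\chi|\lesssim G^{1/4}$, this term is at least $\mu\|\chi\DD\vv^\alpha\|^2-C\varpi\D_0\D$.

The pressure term of \eqref{S2} is $\Pi\DD\pi$ with $\pi=e^{\gamma q}-1$. By \eqref{comm} and \eqref{gain},
\begin{equation}\label{stiff}
\Pi\,\|[Z^\alpha,\DD]\pi\|\,\|\vv^\alpha\|+\Lambda^2\|q^\alpha\|\,\|[Z^\alpha,\DD]\vv\|\lesssim\Lambda(G^{1/4}+\theta^2)\D_0^2\lesssim\varpi\D_0^2 .
\end{equation}
Note that for $\alpha_3>0$ each of the two factors supplies one power of $\theta$. Next, Lemma \ref{l:calc}(ii) gives
\[
\Pi\|\pi^\alpha-\gamma e^qq^\alpha\|\lesssim\Lambda^2|q|_{k-1}\|q\|_k\lesssim\E\D .
\]
When we integrate by parts, the derivative of $\chi$ costs $C\Lambda G^{1/4}\D_0^2$. So the pressure term equals $-\gamma\Pi\av{q^\alpha\DD\cdot\vv^\alpha}+\NN$.

Now we apply $Z^\alpha$ to \eqref{S1} and multiply by $(\gamma\Pi+c_2)\chi^2e^qq^\alpha$, where $c_2>0$ is a small constant independent of $\ep$. The errors are the second product in \eqref{stiff} and
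\[
\Lambda^2\|q^\alpha\|\big(\|H_0\|_k+\|\mathcal C_\alpha q\|\big)\lesssim\Lambda G^{1/4}\E(1+\D)+\E\D^2 .
\]
They are negligible. In the sum of the two identities the terms $\gamma\Pi\av{q^\alpha\DD\cdot\vv^\alpha}$ cancel. We treat $c_2\av{q^\alpha\DD\cdot\vv^\alpha}$ by Young's inequality, and use \eqref{transp} together with $\Pi'=((\gamma-1)s+\gamma R'/R)\Pi$. For
\[
Y=\av{R|\vv^\alpha|^2+(\gamma\Pi+c_2)|q^\alpha|^2}
\]
we obtain
\begin{equation}\label{en}
Y'+\mu\|\chi\DD\vv^\alpha\|^2+\Big(2\lambda_\alpha-\Big(\gamma+\frac12\Big)s-\frac14\Big)(\gamma\Pi+c_2)\av{|q^\alpha|^2}\le\NN .
\end{equation}

In a box with $\alpha_3=0$ and $|\alpha|\ge2$ we have $2\lambda_\alpha\ge3s$, and the large parenthesis is at least $1/4$. We claim that in all other cases $\Lambda^2\|\chi q^\alpha\|^2$ is negligible. In short patches this follows from \eqref{short}. If $\alpha_3>0$, it is at most $C\theta^2\D_0^2$ by \eqref{comm}.

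There remains a long box with $\alpha_3=0$ and $|\alpha|\le1$. Put
\[
\hat q=\log\int_0^1e^q\dd y=\log\frac mg(t,z)-\log\frac mg(t,\xi).
\]
Every column of the box is the central column of a box with comparable scales. So Lemma \ref{l:mass} gives $\Lambda|\hat q^\alpha|=o(1)G^\beta$ on $Q$. On each column, $\hat q^\alpha$ lies between the extreme values of $q^\alpha$; for $|\alpha|=1$ it is the mean of $q^\alpha$ with the weight $e^q$. Hence $|q^\alpha-\hat q^\alpha|\le\int_0^1|\partial_yq^\alpha|\dd y$, and
\[
\Lambda^2\|\chi q^\alpha\|^2\lesssim o(1)G^{2\beta}+\Lambda^2\sum_{|\tilde\alpha|\le1}\|\chi\vq^{\tilde\alpha}\|^2 .
\]
This is negligible by Lemma \ref{l:grad}, and the claim is proved.

Since $R\|\vv^\alpha\|^2$ is negligible, \eqref{en} gives $Y'+\frac14Y+\mu\|\chi\DD\vv^\alpha\|^2\le\NN$ in all cases, and we apply \eqref{gron}. Finally, $\|\chi\vv^\alpha\|^2$ is negligible by the Poincar\'e inequality in $y$ in a box, and by \eqref{short} in the outer patch.
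\end{proof}

\subsection{Second derivatives of the velocity}

\begin{Lemma}\label{l:second}
In every patch and for $|\alpha|\le k-1$, we have $G^{-2\beta}R\Lambda^{-2}\|\DD(\chi\vv^\alpha)\|^2\le C\delta^3+o(1)$, and $\Lambda^{-2}\|\chi Z^\alpha\DD^2\vv\|^2$ is negligible.
\end{Lemma}

\begin{proof}
By Lemmas \ref{l:calc} and \ref{l:source}, and since $R^{1/2}\|\DD\vv\|_{k-1}\le\Lambda\E$, equation \eqref{S2} implies
\[
\|R\partial_\tau\vv-\LL\vv+\gamma\Pi\vq\|_{k-1}\lesssim f+\varpi\D_0+\Lambda\E\D .
\]
The field $\vc w=\chi\vv^\alpha$ vanishes on $\partial Q$. By \eqref{comm} it solves $R\partial_\tau\vc w-\LL\vc w=\vc B$ with
\[
\|\vc B\|\lesssim\Lambda^2\|\chi\vq^\alpha\|+\sum_{|\tilde\alpha|<|\alpha|}\|\chi Z^{\tilde\alpha}\DD^2\vv\|+f+\varpi\D_0+\Lambda\E\D .
\]
We argue by induction on $|\alpha|$. The induction hypothesis and Lemma \ref{l:grad} show that $\Lambda^{-2}\|\vc B\|^2$ is negligible.

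Let $\mathfrak a=\mu\|\DD\vc w\|^2+(\nu-\mu)\|\DD\cdot\vc w\|^2$. We multiply the equation by $R\partial_\tau\vc w$, which also vanishes on $\partial Q$. Since $[\partial_\tau,\DD]=O(1)\DD$, we get
\[
R\,\mathfrak a'+\|R\partial_\tau\vc w\|^2\le\|\vc B\|^2+CR\,\mathfrak a .
\]
Put $Y=R\Lambda^{-2}\mathfrak a$. Then $Y\lesssim\min(\E^2,R\D_0^2)$, and the logarithmic derivative of $R\Lambda^{-2}$ is bounded by $C(1+\D)$. Hence
\[
Y'+\frac14Y+\Lambda^{-2}\|R\partial_\tau\vc w\|^2\le\NN .
\]
By \eqref{gron} the first assertion holds, and $\Lambda^{-2}\|\LL\vc w\|^2$ is negligible.

In the variable $x/G$ the walls of a patch are uniformly smooth and uniformly separated. Summing the local elliptic estimates for the Lam\'e system over cells of unit size, we find $\|\DD^2\vc w\|\lesssim\|\LL\vc w\|+\|\DD\vc w\|+\|\vc w\|$. The second assertion now follows from Lemma \ref{l:energy}, \eqref{comm} and the induction hypothesis.
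\end{proof}

\subsection{Conclusion of the proof}\label{s:concl}

We first complete the proof of Proposition \ref{p:boot}. The first part of \eqref{Bimp} is contained in Lemmas \ref{l:ball} and \ref{l:mass}. Lemmas \ref{l:grad}--\ref{l:second} prove the second part with all norms restricted to the set $\{\chi=1\}$. We remove this restriction by covering.

Consider a box with $|\xi|\le1/6$ and an interval $I$. During $I$ the number $G$ changes at most by the factor $e^{3/2}$. Hence, throughout $I$, the box is covered by the sets $\{\chi=1\}$ of a bounded number of boxes whose centres $\tilde\xi$ belong to it at the beginning of $I$. Their scales $G,R,L,\Lambda,\theta$ and ${\rm d}\tau$ are comparable to those of the given box. The function $q$ changes from one box to another only by the additive term $\log\frac mg(t,\tilde\xi)-\log\frac mg(t,\xi)$. By Lemma \ref{l:mass}, this term is $o(1)G^\beta/\Lambda$. So \eqref{Bimp} holds in the given box.

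A box with $|\xi|\ge1/6$ lies in the set $\{\chi=1\}$ of the outer patch. The outer patch is covered by that set and by the sets $\{\chi=1\}$ of finitely many boxes with $1/16\le|\xi|\le1/8$. In these two situations all scales are comparable to one, the families $Z_j$ generate the same fields, and the functions $q$ differ by $\log(R/G)=o(1)$. This proves Proposition \ref{p:boot}.

\medskip
We now prove Theorem \ref{t:main}. Take $\delta=\sigma/C_*$, where $C_*$ is a sufficiently large constant of the form $C'\ep^{-n}$. Every term $o(1)$ is at most $C'\ep^{-n}h_0^c$. Hence there are $N=N(\gamma)$ and $h_*$ such that, for $h_0\le h_*\ep^N$, the bounds \eqref{init} and \eqref{Bimp} are strictly stronger than \eqref{B}. The quantities in \eqref{B}, maximized over the patches, depend continuously on $t_*<T$. So \eqref{B} and \eqref{Bimp} hold on the whole maximal interval $[0,T)$. In particular $\dot h\le-1/2$ and $T\le2h_0$.

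Suppose that $h$ has a positive limit as $t\to T$. Then the ball stays away from $\partial\Omega$, and all scales are bounded above and below. The bound on $\E$ shows that $\vu$ and $\log\vr$ are bounded, that $\vr$ is bounded in $C^{1/2}(\overline{\Omega_t})$, and that $\partial_t\vr$ is bounded in $L^2(\Omega_t)$. Thus $\vr$ is uniformly continuous. The bound on $\D$ and Lemma \ref{l:calc}(i) give $\Grad\vu\in L^2(0,T;L^\infty(\Omega_t))$. This contradicts Proposition \ref{p:local}. Therefore $h(t)\to0$ as $t\to T$.

The first inequality in \eqref{concl} follows from Lemma \ref{l:ball}. On the central column of a box $\vr/r=e^{M+q}$, and in the outer patch $\vr=e^q$ and $r=1+o(1)$. Since $|q|\lesssim\delta$ and $M=o(1)$, the second inequality holds too.

It remains to construct admissible data. Let $\vr_0=1$ and $\vu_0=\vV(0)+\vv_0$ with $\vv_0=0$ on $\partial\Omega_0$. Let $\vc n$ be the unit normal to $\partial\Omega_0$. The compatibility condition of order $j\ge1$ prescribes
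\[
\big(\mu\mathbb I+(\nu-\mu)\vc n\otimes\vc n\big)^j\,\partial_{\vc n}^{2j}\vv_0\quad\text{on }\partial\Omega_0
\]
in terms of the normal derivatives of lower order, their tangential derivatives, and the integrals of these over $\partial B_0$ which come from \eqref{newton}. The matrix is invertible. So we may set the odd normal derivatives equal to zero and determine $\vc w_j=\partial_{\vc n}^{2j}\vv_0$ recursively. Let $d$ be the distance to $\partial\Omega_0$, and let $\psi\in C_c^\infty(\mathbb R)$ equal $1$ near zero. For $d_j$ decreasing fast enough, the Borel sum
\[
\vv_0=\sum_{j\ge1}\frac{d^{2j}}{(2j)!}\,\psi\Big(\frac d{d_j}\Big)\vc w_j
\]
is smooth and has these normal derivatives. The norm $\|\cdot\|_{k,*}$ of its $j$-th term tends to zero with $d_j$, because the fields tangent to the boundary act on functions of $d$ as smooth multiples of $d\,\partial_d$. Thus $\|\vv_0\|_{k,*}$ can be made smaller than $\sigma_0$. This completes the proof of Theorem \ref{t:main}.

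\end{document}
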